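# Ideals and irreducible representations of Toeplitz algebras on the ball with measurable product symbols

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauer, Hagger and Vasilevski classified the irreducible representations of the C\*-algebra generated by Toeplitz operators with symbols $a(z'/\sqrt{1-|z''|^2})\,c(z'')$, where $a$ is quasi-radial and $c$ has vanishing oscillation at the boundary. We remove all regularity assumptions on $c$. We determine all closed ideals, the irreducible representations up to weak equivalence on each separable subalgebra, and the spectra in all quotients. New irreducible representations on the Fock space appear, exactly along sets satisfying a Carleson packing condition.

## 1. Introduction and results

Fix $\lambda>-1$, $1\le\ell<n$, and a splitting of the coordinates of $\mathbb C^\ell$ into $m$ blocks. Put $d=n-\ell$ and $\mathbb B=\mathbb B^d$. For $\mathcal S\subset L^\infty(\mathbb B)$, let $\mathfrak A=\mathcal T_\lambda(L^\infty_{qr},\mathcal S)$ be the C\*-algebra on $A^2_\lambda(\mathbb B^n)$ generated by the Toeplitz operators with symbols
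$$a\big(z'/\sqrt{1-|z''|^2}\big)\,c(z''),\qquad c\in\mathcal S,$$
where $a\in L^\infty(\mathbb B^\ell)$ depends only on the norms of the blocks. Throughout, $\mathcal S$ is one of $VO_\partial\subset BUC\subset L^\infty$. Vanishing oscillation and bounded uniform continuity refer to the Bergman metric.

### Previous results

The best previous classification known to me is [1, Theorem 6.6]. For $\mathcal S=VO_\partial$, it lists all irreducible representations: countably many on Bergman spaces, and a family of characters. That algebra is commutative modulo compact operators. For $\mathcal T_\lambda(1,BUC)$, where $a=1$, [1, §4] gives only some irreducible representations. For general bounded symbols the authors remark that "not much can be said". The recent paper [12] treats related commutative Banach algebras under a continuity assumption.

For the full Toeplitz algebra on a *single* Bergman space, compactness is characterized in [11, 16] and Fredholmness in [5]. Commutator ideals and certain other ideals are studied in [8, 9, 14, 15]. These results do not cover the limit of growing weight, which is the main difficulty here.

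### Setting

Let $H_\nu$ be the weighted Bergman space on $\mathbb B$ with kernel $(1-\langle w,z\rangle)^{-\nu}$, and let $k_z$ be its normalized kernels. Put
$$\nu_\rho=n+1+\lambda+|\rho|>d+1\quad(\rho\in\mathbb Z_+^m),\qquad X=\mathbb Z_+^m\times\mathbb B .$$
We call $\{\rho\}\times\mathbb B$ a *level*. For a bounded Borel function $f$ on $X$, let $T_f\in\prod_\rho B(H_{\nu_\rho})$ be the family of Toeplitz operators with symbols $f(\rho,\cdot)$. We use two known facts.

**(F1)** [1, Corollary 3.5 and §6] The space $A^2_\lambda(\mathbb B^n)$ is a direct sum of the $H_{\nu_\rho}$ with finite multiplicities. This identifies $\mathfrak A$ with the algebra generated by the $T_c$, $c\in\mathcal S$, and the algebra $\mathcal E\subset\ell^\infty(\mathbb Z_+^m)$ generated by the eigenvalue sequences of quasi-radial Toeplitz operators on $A^2_\lambda(\mathbb B^\ell)$. One has $c_0\subset\mathcal E$. The compact operators in $\mathfrak A$ form the $c_0$-sum of the algebras $\mathcal K(H_{\nu_\rho})$.

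**(F2)** [11, 16] On a single $H_\nu$, symbols in $BUC$ and symbols in $L^\infty$ generate the same Toeplitz algebra.

Let $\varphi_z$ be the Möbius involution exchanging $0$ and $z$. Put $\beta(z,w)=\operatorname{artanh}|\varphi_z(w)|$, with balls $B(z,r)$, and $d\tau=(1-|z|^2)^{-d-1}dv$, where $v(\mathbb B)=1$. On $X$ put
$$\Delta\big((\rho,z),(\rho',z')\big)=|\log(\nu_\rho/\nu_{\rho'})|+\sqrt{\nu_{\rho'}}\,\beta(z,z').$$

**Thin sets.** For $W\subset X$, let $W_k$ be the union of the balls $B(w,2^{-k})$ with $(\rho,w)\in W$ and $4^k\le\nu_\rho<4^{k+1}$. Call $W$ *Carleson* if
$$\sum_{k\ge j}\tau\big(W_k\cap B(z,2^{-j})\big)\le C_W\,4^{-jd}\qquad(z\in\mathbb B,\ j\ge0).$$
Call $W$ *thin* if it is

- Carleson, when $\mathcal S=L^\infty$;
- contained in finitely many levels, when $\mathcal S=BUC$;
- relatively compact, when $\mathcal S=VO_\partial$.

Thin sets are always Carleson. An ultrafilter on $X$ is *thin* if it contains a thin set.

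**Limit representations.** Let $F_\nu$ be $H_\nu$ transported by dilation to $\Omega_\nu=\sqrt\nu\,\mathbb B$. Let $F_\infty$ be the Fock space on $\Omega_\infty=\mathbb C^d$ with kernel $e^{\langle u,w\rangle}$. For $x=(\rho,z)$ and $w\in\Omega_{\nu_\rho}$ put
$$x\cdot w=\big(\rho,\varphi_z(w/\sqrt{\nu_\rho})\big).$$

Let $\mathcal U$ be an ultrafilter on $X$, and let $\nu(\mathcal U)=\lim_{\mathcal U}\nu_\rho\le\infty$. Let $f_{\mathcal U}\in L^\infty(\Omega_{\nu(\mathcal U)})$ be the weak\* limit along $\mathcal U$ of the functions $w\mapsto f(x\cdot w)$, extended by zero. Lemma 4 shows that
$$\pi_{\mathcal U}(T_f)=T_{f_{\mathcal U}}$$
defines a representation of $\mathfrak A$ on $F_{\nu(\mathcal U)}$.

Let $\mathcal U\cdot w$ be the image of $\mathcal U$ under $x\mapsto x\cdot w$. Call $\mathcal U$ and $\mathcal V$ *close* if they give the same limit to every $\gamma\in\mathcal E$, and $\inf_{G\times G'}\Delta=0$ for all $G\in\mathcal U$, $G'\in\mathcal V$.

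For $x=(\rho,z)$ write $\widetilde T(x)=\omega_x(T)=\langle T_\rho k_z,k_z\rangle$. Let $M$ be the weak\* closure of the states $\omega_x$ of $\mathfrak A$. Its points are the limits $\omega_{\mathcal U}=\lim_{\mathcal U}\omega_x$. We regard elements of $C(M)$, such as the Berezin transform $\widetilde T$, also as functions on $X$. Let $\pi_\omega$ be the GNS representation of $\omega\in M$.

### New results

**Theorem A.** Let $\mathcal S$ be $L^\infty$, $BUC$ or $VO_\partial$.

1. If $\mathcal U$ is thin, then $\pi_{\mathcal U}$ is irreducible. Otherwise $\omega_{\mathcal U}$ is a character and $\pi_{\mathcal U}=\omega_{\mathcal U}(\cdot)I$.
2. For thin $\mathcal U,\mathcal V$, the representations $\pi_{\mathcal U},\pi_{\mathcal V}$ are unitarily equivalent if and only if $\mathcal V$ is close to some $\mathcal U\cdot w$. The sets $\{\omega_{\mathcal U\cdot w}:w\in\Omega_{\nu(\mathcal U)}\}$, for arbitrary $\mathcal U$, partition $M$. We call them *parts*, and call a union of parts *saturated*.
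3. The closed ideals of $\mathfrak A$ correspond bijectively to the closed saturated subsets of $M$, by
$$J\mapsto Z(J)=\{\omega\in M:\omega(J)=0\},\qquad Z\mapsto I(Z)=\{T:\widetilde T|_Z=0\}.$$
4. Let $\pi$ be an irreducible representation of $\mathfrak A$ and $\mathfrak A_0$ a separable C\*-subalgebra. There is $\omega\in Z(\ker\pi)$ with $\|\pi(T)\|=\|\pi_\omega(T)\|$ for all $T\in\mathfrak A_0$. If $\pi(\mathfrak A)$ contains a nonzero compact operator, then $\pi$ is unitarily equivalent to some $\pi_\omega$.
5. For every closed ideal $J$ and every square matrix $T$ over $\mathfrak A$,
$$\operatorname{sp}(T\bmod J)=\bigcup_{\omega\in Z(J)}\operatorname{sp}\pi_\omega(T).$$
In particular, $T$ is Fredholm if and only if $\pi_{\mathcal U}(T)$ is invertible for every $\mathcal U$ containing no compact subset of $X$.

For $VO_\partial$, thin ultrafilters converge in $X$ and give the representations $T\mapsto T_\rho$. By (3), an irreducible representation is then either a character or nonzero on the compact operators, and we recover [1, Theorem 6.6]. The other two cases are new. For $L^\infty$, the set $\mathbb Z_+^m\times\{0\}$ is Carleson, so irreducible Fock representations do occur.

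**Theorem B.** Write $M(\mathcal E)$ and $M(BUC)$ for the maximal ideal spaces.

1. For $\mathcal S=BUC$ one has $M=M(\mathcal E)\times M(BUC)$. Points $(\rho,\eta)$ with $\rho\in\mathbb Z_+^m$ give irreducible representations on $H_{\nu_\rho}$. The other points $(\chi,\eta)$ give the characters $\gamma T_c\mapsto\gamma(\chi)c(\eta)$.
2. Theorem A and assertion (1) also hold for $\mathcal T_\lambda(1,BUC)$, with levels indexed by $|\rho|\in\mathbb Z_+$ and with $\mathcal E$ the convergent sequences.
3. For $\mathcal S=BUC$ or $L^\infty$, the algebra $\mathfrak A$ is not of type I, and it has an irreducible representation on a nonseparable Hilbert space.

By B(3), the first assertion of A(4) cannot be strengthened to unitary equivalence.

The picture is modelled on Hoffman's theory of Gleason parts [6], on ideals of uniform Roe algebras [3], and on limit operators [5, 10, 16]. The main new step is Proposition 7. It produces level-dependent symbols on a Carleson set from symbols that do not depend on the level.

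## 2. Estimates uniform in the weight

Constants never depend on the level. Let $p_z$ be the projection onto $\mathbb Ck_z$, and put
$$\beta_\nu=\sqrt\nu\,\beta,\qquad b_\nu=(\nu-1)\cdots(\nu-d)/d!\asymp\nu^d,\qquad\sigma_\nu=b_\nu\tau .$$
The map $V\xi(z)=\langle\xi,k_z\rangle$ is an isometry $H_\nu\to L^2(\sigma_\nu)$. We use the standard formulas
$$T_f=V^*fV=\int f\,p_z\,d\sigma_\nu,\qquad|\langle k_z,k_w\rangle|=\cosh^{-\nu}\beta(z,w),\qquad\tau(B(z,r))=\sinh^{2d}r .$$
They give $\|p_z-p_w\|\le\beta_\nu(z,w)$. They also give *bounded geometry*: a $\beta_\nu$-ball of radius $t$ has $\sigma_\nu$-measure at most $C_t$, and for $r\le1$ a ball $B(z,tr)$ contains at most $C_t$ points of an $r$-separated set.

**Lemma 1.** For $R\ge0$, the operator on $L^2(\sigma_\nu)$ with kernel $|\langle k_z,k_w\rangle|1_{\{\beta_\nu\ge R\}}$ has norm at most $C(1+R^2)^{-1/(d+1)}$. The same bound holds for $\int_{\beta_\nu(z,w)\ge R}|\langle k_z,k_w\rangle|^2d\sigma_\nu(w)$.

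*Proof.* Put $q=\nu d/(d+1)$. Its least value $q_0$ exceeds $d$. Since $\cosh^\nu(R/\sqrt\nu)\ge1+R^2/2$, the kernel is at most $(1+R^2/2)^{-1/(d+1)}\cosh^{-q}\beta$. The second claim follows from $\int\cosh^{-2q}\beta\,d\tau=1/b_q$.

For $q\ge2d+1$, the first claim follows from Schur's test and $\int\cosh^{-q}\beta\,d\tau=1/b_{q/2}$. Finitely many values of $q$ remain. For these, use Schur's test with $u(z)=(1-|z|^2)^{d/2}$ and the Forelli–Rudin estimate [13, 1.4.10]. For $q>d$ it gives $\int\cosh^{-q}\beta(z,w)\,u(w)\,d\tau(w)\le C_q\,u(z)$. ∎

Call a family of integral operators on the spaces $L^2(\sigma_{\nu_\rho})$ *banded* if its kernels are uniformly bounded and vanish for $\beta_\nu>R$, with $R$ independent of $\rho$. Banded families form an algebra that is stable under multiplication by bounded functions on $X$. By Lemma 1, $VV^*$ is a norm limit of banded families. Hence so is $VAV^*$ for every $A\in\mathfrak A$.

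**Lemma 2.** Let $A\in\mathfrak A$, let $g$ be a bounded Borel function on $X$, and let $\varepsilon>0$. There is $\delta>0$ such that $\|AT_f-T_{gf}\|\le\varepsilon$ whenever $|f|\le1$ and $f$ vanishes at all $(\rho,z)$ with $\|(A_\rho-g(\rho,z))k_z\|\ge\delta$.

*Proof.* Put $D=VAV^*-VV^*g$. Then $AT_f-T_{gf}=V^*DfV$ and
$$Du=\int u(z)\,V(A-g(z))k_z\,d\sigma_\nu(z).$$

The homogeneous Hadamard manifold $(\mathbb B,\beta)$ has finite Nagata dimension [7, Proposition 2.5 and §3]. Thus there are $N,C$ such that, for every $t>0$, $\mathbb B$ has a Borel partition into $N$ families of sets of diameter at most $Ct$, with distinct sets of one family at least $t$ apart.

Choose a banded $D_0$ with $\|D-D_0\|\le\varepsilon/(2N+2)$, of band width $R$, and take $t=3R/\sqrt\nu$. Let $G=\{f\ne0\}$. As $Q$ runs through one family, the operators $D_01_{G\cap Q}$ have orthogonal supports and orthogonal ranges. Therefore
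$$\|D1_G\|\le N\sup_Q\|D1_{G\cap Q}\|+\varepsilon/2\le N\delta\sup_Q\sigma_\nu(Q)^{1/2}+\varepsilon/2 .$$
The last supremum is bounded independently of the level. ∎

**Lemma 3.** For $\xi\in H_\nu$ put $\xi^*(z)^2=\int_{\beta_\nu(z,\cdot)<1}|V\xi|^2d\sigma_\nu$. Then $\|\xi^*\|_{L^2(\sigma_\nu)}\le C\|\xi\|$ and $|V\xi|\le C\xi^*$. If $u,w$ are within $\beta_\nu$-distance $s\le1/2$ of $z$, and $A\in B(H_\nu)$, then
$$|\langle(p_uAp_w-p_zAp_z)\xi,\zeta\rangle|\le Cs\|A\|\,\xi^*(z)\zeta^*(z).$$

*Proof.* The first bound is Fubini's theorem. For the others, Möbius covariance allows us to take $z=0$. On $\{\beta_\nu(0,\cdot)<1\}$, the measure $|V\xi|^2d\sigma_\nu$ is comparable to $\nu^d|\xi|^2dv$. Cauchy's estimates give $|\xi(u)|\le C\xi^*(0)$ and $|\xi(u)-\xi(0)|\le Cs\,\xi^*(0)$.

Now $p_u\xi=(1-|u|^2)^{\nu/2}\xi(u)k_u$ and $\|k_u-k_0\|^2=2-2(1-|u|^2)^{\nu/2}\le s^2$. Hence $\|p_u\xi\|\le C\xi^*(0)$ and $\|(p_u-p_0)\xi\|\le Cs\,\xi^*(0)$, which suffices. ∎

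## 3. Limit representations and thin sets

Let $\kappa_w$ be the normalized kernels of $F_\nu$, for $\nu\le\infty$. We transport $\beta_\nu$, $\sigma_\nu$ and the notation $p_w$ to $\Omega_\nu$. On $\Omega_\infty$ we use Euclidean distance and $\pi^{-d}$ times Lebesgue measure.

**Lemma 4.** The formula $\pi_{\mathcal U}(T_f)=T_{f_{\mathcal U}}$ defines a representation of the C\*-algebra generated by all $T_f$. For $T\in\mathfrak A$,
$$\langle\pi_{\mathcal U}(T)\kappa_w,\kappa_w\rangle=\omega_{\mathcal U\cdot w}(T).\tag{1}$$

*Proof.* For $x=(\rho,z)$, the Möbius unitary associated with $\varphi_z$, followed by dilation, carries $(T_f)_\rho$ to the Toeplitz operator on $F_{\nu_\rho}$ with symbol $f_x(w)=f(x\cdot w)$. It carries the normalized kernel at $x\cdot w$ to a unimodular multiple of $\kappa_w$.

Identify every $F_\nu$ with $\ell^2(\mathbb Z_+^d)$ through the normalized monomials $e_\alpha$. Let $Y_\nu:\ell^2\to L^2(\mathbb C^d)$ be the isometry given by multiplication by the square root of the weight. The conjugated operator is $Y_\nu^*f_xY_\nu$.

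As $\nu\to\infty$, the unit vectors $Y_\nu e_\alpha$ tend to $Y_\infty e_\alpha$ pointwise, hence in norm. Also $\sum_\alpha|Y_\nu e_\alpha|^2\to\pi^{-d}$ locally uniformly. So $Y_\nu\to Y_\infty$ strongly, and $1_KY_\nu\to1_KY_\infty$ in Hilbert–Schmidt norm for compact $K$. If $\nu(\mathcal U)<\infty$, then $\nu$ is constant on a member of $\mathcal U$.

In both cases put $Y=Y_{\nu(\mathcal U)}$. Given $\xi$, approximate $Y_\nu\xi$ by $1_KY\xi$. Along $\mathcal U$, the vectors $f_xY\xi$ converge weakly, and $Y_\nu^*1_K$ converges in norm to the compact operator $Y^*1_K$. Hence $Y_\nu^*f_xY_\nu\xi\to Y^*f_{\mathcal U}Y\xi$ in norm. The same holds for adjoints, so the limit extends to a \*-homomorphism. Since the vectors $\kappa_w$ converge in $\ell^2$, (1) follows. ∎

Call a bounded Borel function $h$ on $X$ *slow* if for each $\varepsilon>0$ there are $\eta>0$ and $\gamma_1,\dots,\gamma_p\in\mathcal E$ such that
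$$\sup_z|h(\rho,z)-h(\rho',z)|\le\varepsilon$$
whenever $|\log(\nu_\rho/\nu_{\rho'})|\le\eta$ and $|\gamma_i(\rho)-\gamma_i(\rho')|\le\eta$ for all $i$.

**Lemma 5.** If $T$ is a product of operators $T_c$ with $c\in L^\infty(\mathbb B)$, then $\widetilde T$ is uniformly continuous for $\Delta$. Every element of $C(M)$ is slow.

*Proof.* On each level $\widetilde T$ is Lipschitz for $\beta_\nu$, with a uniform constant. So if the first claim failed, there would be $x_i=(\rho_i,z_i)$ and $x_i'=(\rho_i',z_i)$ with $\nu_{\rho_i}/\nu_{\rho_i'}\to1$ and $|\widetilde T(x_i)-\widetilde T(x_i')|\ge\varepsilon$. The two weights are distinct, so they tend to infinity.

The functions $c_{x_i}$ and $c_{x_i'}$ differ by a dilation tending to the identity. Dilations are strongly continuous on $L^1$, so $c_{x_i}-c_{x_i'}\to0$ weak\*. Along a free ultrafilter on $\mathbb N$, both sequences therefore give the same limit operator for $T$. This contradicts (1).

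The slow functions form a C\*-algebra. By Stone–Weierstrass, $C(M)$ is generated by $\mathcal E$ and these $\widetilde T$. ∎

Subsets and finite unions of thin sets are thin, and $X$ is not thin. If $W$ is thin, so is $W'=\{x:\Delta(x,W)\le R\}$. Only the Carleson case needs a comment. With constants depending on $R$, the set $W'_k$ lies in the union of the $C2^{-i}$-neighbourhoods of the $W_i$ with $|i-k|\le C$. Each $W_i$ is a union of balls of radius $2^{-i}$. So for $i\ge j$, such a neighbourhood meets $B(z,2^{-j})$ in measure at most $C'\tau(W_i\cap B(z,C'2^{-j}))$. Now sum, using bounded geometry. The boundedly many $k$ with $j\le k<j+C$ contribute $O(4^{-jd})$.

In particular, $\mathcal U\cdot w$ is thin if and only if $\mathcal U$ is.

**Lemma 6.** For $c\in\mathcal S$, put $v_c(\nu,z)=\|(1-p_z)T_ck_z\|_{H_\nu}$. For every $\delta>0$, the set $W=\{(\rho,z):v_c(\nu_\rho,z)>\delta\}$ is thin.

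*Proof.* We have
$$v_c(\nu,z)^2\le\|(T_c-c(z))k_z\|^2\le\int|c(w)-c(z)|^2|\langle k_z,k_w\rangle|^2d\sigma_\nu(w).\tag{2}$$
For $c\in BUC$, Lemma 1 shows that this tends to zero uniformly as $\nu\to\infty$. For $c\in VO_\partial$, it also tends to zero as $|z|\to1$ with $\nu$ fixed. It remains to treat $L^\infty$.

*A square function estimate.* Let $B_\nu c(z)=\langle T_ck_z,k_z\rangle$. The operators $B_\nu$ are self-adjoint contractions on $L^2(\tau)$ and tend strongly to $I$. For bounded, compactly supported $c$, computing the Hilbert–Schmidt norm of $T_c$ gives $\int\|T_ck_z\|^2d\tau=\langle B_\nu c,c\rangle$. Therefore
$$\int v_c(\nu,z)^2d\tau(z)=\langle(B_\nu-B_\nu^2)c,c\rangle .$$

Let $\mathcal L\ge0$ be the self-adjoint invariant Laplacian with $\mathcal Lu(0)=-\sum_j\partial_j\bar\partial_ju(0)$. Differentiating the kernel at $0$ and using invariance gives $\mathcal LB_\nu=\nu(\nu-d)(B_{\nu+1}-B_\nu)$. Iterating gives Berezin's product formula [2]:
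$$B_\nu=q_\nu(\mathcal L),\qquad q_\nu(t)=\prod_{j\ge0}\Big(1+\frac{t}{(\nu+j)(\nu+j-d)}\Big)^{-1}.$$
Thus $1-q_\nu(t)\le Ct/\nu$ and $q_\nu(t)\le\nu/t$. With $\nu$ running over $n+1+\lambda+\mathbb Z_+$, we get $\sum_\nu\nu^{-1}q_\nu(t)(1-q_\nu(t))\le C$ for all $t\ge0$. Hence
$$\sum_\nu\frac1\nu\int v_c(\nu,z)^2d\tau(z)\le C\|c\|_{L^2(\tau)}^2.\tag{3}$$

*Localization.* Let $|c|\le1$ and $r=2^{-j}$. Write $c=c_1+c_2$ with $c_1=c1_{B(z,4r)}$. On $B(z,3r)$, Lemma 1 gives $v_{c_2}^2\le C(\nu r^2)^{-1/(d+1)}$. Applying (3) to $c_1$ and using $v_c\le v_{c_1}+v_{c_2}$, we obtain
$$\sum_{\nu\ge r^{-2}}\frac1\nu\int_{B(z,3r)}v_c^2\,d\tau\le Cr^{2d}.\tag{4}$$

By Lemma 5, $v_c^2=\widetilde{T_c^*T_c}-|\widetilde{T_c}|^2$ is uniformly continuous for $\Delta$. So $v_c>\delta/2$ on a $\Delta$-neighbourhood of $W$ of fixed radius. An interval $[\nu,e^\eta\nu]$ starting at a weight contains at least $\eta\nu$ weights. Consequently there is $\epsilon_0>0$, independent of $k$, such that
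$$\sum_{4^k\le\nu<4^{k+2}}\frac1\nu\int_{B(y,2^{1-k})}v_c^2\,d\tau\ge\epsilon_0\,4^{-kd}\qquad(y\in W_k).$$
Integrate over $y\in W_k\cap B(z,r)$, apply Fubini's theorem, and sum over $k\ge j$. By (4), $W$ is Carleson. ∎

## 4. The main construction

**Proposition 7.** Let $J$ be a closed ideal of $\mathfrak A$ and $A\in J$. If $h$ is slow and $W=\{h\neq0\}$ is thin, then $T_{h\widetilde A}\in J$. In particular, $T_h\in\mathfrak A$.

*Proof.* Assume $\|A\|\le1$ and $|h|\le1$. Fix a small $s>0$ and $\chi\in M(\mathcal E)$. We find a neighbourhood $N$ of $\chi$ and $S\in J$ such that
$$\|S_\rho-(T_{h\widetilde A})_\rho\|\le Cs\qquad(\rho\in N\cap\mathbb Z_+^m),\tag{5}$$
where $C$ depends only on $n,\ell,\lambda$. A partition of unity in the central subalgebra $\mathcal E$ then gives $\operatorname{dist}(T_{h\widetilde A},J)\le Cs$, which proves the proposition.

First let $\mathcal S=L^\infty$. The construction depends on a parameter $R\ge3$, which is chosen last.

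**Step 1: lacunary scales.** For real $t$, the radial symbol $(1-|w|^2)^{-it}$ on $\mathbb B^\ell$ has eigenvalues
$$\frac{\Gamma(\lambda+1-it)\,\Gamma(|\rho|+\ell+\lambda+1)}{\Gamma(\lambda+1)\,\Gamma(|\rho|+\ell+\lambda+1-it)}=\frac{\Gamma(\lambda+1-it)}{\Gamma(\lambda+1)}\,\nu_\rho^{it}+o(1).$$
Hence $(\nu_\rho^{it})\in\mathcal E$. For any $L$, we can therefore choose $N$ so that on $N$ the numbers $\log\nu_\rho$ lie in an arbitrarily short interval modulo $L$. We can also make finitely many prescribed elements of $\mathcal E$ almost constant on $N$.

Take $L$ large and use that $h$ is slow. Then $N\cap\mathbb Z_+^m$ splits into clusters $N_1,N_2,\dots$, with representatives $\rho_j$, having the following properties. Put $\nu_j=\nu_{\rho_j}$, $h_j=h(\rho_j,\cdot)$ and $r_j=s\,b_{\nu_j}^{-1/(2d)}\asymp s\nu_j^{-1/2}$. Then
$$\nu_{j+1}\ge4\nu_j,\qquad r_{j+1}\le r_j/R,$$
and for $\rho\in N_j$,
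$$|b_{\nu_\rho}/b_{\nu_j}-1|\le s,\qquad|h(\rho,\cdot)-h_j|\le s .$$

**Step 2: cells.** Using a maximal $2r_j$-separated set, partition $\mathbb B$ into Borel cells $Q$ with $B(z_Q,r_j)\subset Q\subset\overline B(z_Q,2r_j)$. Let $\mathcal F_j$ consist of the cells on which $h_j\not\equiv0$, and let $\mathcal F=\bigsqcup_j\mathcal F_j$. For $Q\in\mathcal F_j$ put $r_Q=r_j$ and $B_Q=B(z_Q,r_Q)$.

Since $s$ is small, each $Q\in\mathcal F_j$ lies in $W_k$ with $k=\lfloor\log_4\nu_j\rfloor$. Different $j$ give different $k$. The Carleson condition therefore yields
$$\sum\big\{r_{Q'}^{2d}:r_{Q'}\le r_Q,\ \beta(z_Q,z_{Q'})\le tr_Q\big\}\le\Lambda_t\,r_Q^{2d}\qquad(Q\in\mathcal F,\ t\geq 1).\tag{6}$$
Here $\Lambda_t$ depends on $t,s,W$, but not on the clusters.

**Step 3: colouring.** Given $0<\delta<1$, we can colour $\mathcal F$ with finitely many colours so that, for every $Q$,
$$\sum\big\{r_{Q'}^{2d}:Q'\ne Q\text{ has the colour of }Q,\ r_{Q'}\le r_Q,\ \beta(z_Q,z_{Q'})\le Rr_Q\big\}\le\delta r_Q^{2d}.\tag{7}$$
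Indeed, take more than $\Lambda_R/\delta$ colours, and colour a finite subfamily in order of increasing radius. By (6), some colour is admissible for the next cell. Since $\delta<1$, cells of equal radius with centres within $Rr_Q$ receive different colours. So later choices do not spoil (7) for earlier cells. Tychonoff's theorem gives a colouring of all of $\mathcal F$.

**Step 4: symbols.** Remove from each $B_Q$:

(i) the points lying in more than $K$ balls $B_{Q'}$ with $r_{Q'}\le r_Q$;

(ii) the balls $B(z_{Q'},Rr_{Q'})$ for which $Q'$ has the colour of $Q$ and $r_{Q'}<r_Q$.

Removal (i) is the familiar passage from a Carleson family to a sparse one. By (6) it removes measure at most $C\Lambda_2r_Q^{2d}/K$. In (ii) we have $Rr_{Q'}\le r_Q$, so by (7) it removes at most $CR^{2d}\delta r_Q^{2d}$. Choose $K$ independently of $R$, and $\delta$ depending on $R$, so that the total is at most $\frac12(r_Q/3)^{2d}$.

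Let $G_Q$ and $G'_Q$ be what remains of $B(z_Q,r_Q/3)$ and of $B_Q\setminus B(z_Q,2r_Q/3)$, respectively. Each has measure at least $\frac12(r_Q/3)^{2d}$. For $Q\in\mathcal F_j$ put
$$\phi_Q=\frac{\int_Qh_j\,d\tau}{\tau(G_Q)}\,1_{G_Q},\qquad\psi_Q=\frac{1}{b_{\nu_j}\tau(G_Q')}\,1_{G_Q'}.$$
By (i), a point lies in at most $K$ of the sets $G_Q\cup G_Q'$: consider the largest radius involved. Hence
$$\sum_Q(|\phi_Q|+|\psi_Q|)\le K_1:=CKs^{-2d},\tag{8}$$
and $K_1$ is independent of $R$. Let $c_i$ and $c_i'$ be the sums of the $\phi_Q$ and of the $\psi_Q$, respectively, over the cells of colour $i$. These are bounded functions on $\mathbb B$. Define
$$S=\sum_iT_{c_i}AT_{c_i'}\in J .$$

**Step 5: the main term.** Fix $\rho\in N_j$ and put $\nu=\nu_\rho$. On $B(L^2(\sigma_\nu))$ consider the maps
$$\Theta(D)=\sum_ic_iDc_i',\qquad\Theta_j(D)=\sum_{Q\in\mathcal F_j}\phi_QD\psi_Q .$$
By (8) and Cauchy–Schwarz, both have norm at most $K_1^2$. We have $S_\rho=V^*\Theta(VA_\rho V^*)V$, whereas
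$$V^*\Theta_j(VA_\rho V^*)V=\frac{b_\nu}{b_{\nu_j}}\sum_{Q\in\mathcal F_j}\int_Qh_j(z)\operatorname*{avg}_{u\in G_Q,\,w\in G_Q'}\big(p_uA_\rho p_w\big)\,d\sigma_\nu(z).$$
Here $u$ and $w$ are within $\beta_\nu$-distance $Cs$ of $z$, and $p_zA_\rho p_z=\widetilde A(\rho,z)p_z$. By Lemma 3 and Step 1, this operator is within $Cs$ of $(T_{h\widetilde A})_\rho$.

**Step 6: the remaining terms.** Choose a banded family $D$ with $\|VAV^*-D\|\le s/K_1^2$. On the levels in $N_j$, its kernel vanishes for $\beta>R_0r_j$. Both $D$ and $R_0$ are independent of $R$ and $j$. To prove (5), it suffices to show that
$$\|\Theta(D_\rho)-\Theta_j(D_\rho)\|=O(R^{-d})\tag{9}$$
uniformly in $j$ and $\rho\in N_j$, and then to take $R$ large.

The operator in (9) has kernel $D_\rho(z,w)\sum\phi_Q(z)\psi_{Q'}(w)$. The sum runs over pairs of the same colour, except those with $Q=Q'\in\mathcal F_j$. If $r_Q,r_{Q'}\ge r_j$, then $G_Q$ and $G'_{Q'}$ are at least $Rr_j/3$ apart:

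- If $Q=Q'$, then $r_Q\ge Rr_j$, and the distance is at least $r_Q/3$.
- If $Q\ne Q'$ have equal radii, the distance is at least $(R-2)r_Q$ by (7).
- If the radii differ, the distance is at least $(R-1)\min(r_Q,r_{Q'})$ by (ii).

For $R>3R_0$, these pairs contribute nothing.

Every other pair contains a *fine* cell, meaning one of radius at most $r_j/R$. Fix a colour and a point $y$. Take any finite set of fine cells of that colour whose balls $B_Q$ meet $B(y,R_0r_j)$. Repeatedly select a largest remaining cell $Q$, and discard all cells with centre within $Rr_Q$ of $z_Q$. For the selected cells, the balls $B(z_Q,Rr_Q/2)$ are disjoint and lie in $B(y,(R_0+2)r_j)$. By (7),
$$\sum\sigma_\nu(B_Q)\le Cb_\nu\sum_{\text{selected}}r_Q^{2d}\le CR^{-2d}\sigma_\nu\big(B(y,(R_0+2)r_j)\big)=O(R^{-2d}).$$

Consider the part of the kernel in which $Q$ is fine. By this estimate and (8), its absolute value has $z$-integrals $O(R^{-2d})$ and $w$-integrals $O(1)$. In the remaining part $Q'$ is fine, and the roles of $z$ and $w$ are reversed. Schur's test gives (9).

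**The other symbol classes.** Let $\mathcal S=BUC$ or $VO_\partial$. If $\chi\notin\mathbb Z_+^m$, then $h$ vanishes on the levels near $\chi$, and we take $S=0$. If $\chi=\rho$, use the construction with the single cluster $N=\{\rho\}$, and replace $T_{c_i},T_{c_i'}$ by their products with $1_{\{\rho\}}\in\mathcal E$. For $BUC$, these products lie in $\mathfrak A$ by (F2). For $VO_\partial$, the family $\mathcal F$ is finite, so they are compact and lie in $\mathfrak A$ by (F1). ∎

## 5. Irreducibility and equivalence

**Proof of A(1).** Suppose $\mathcal U$ is not thin, and let $c\in\mathcal S$ be real. By Lemma 6, $v_c\to0$ along every $\mathcal U\cdot w$. By (1), every $\kappa_w$ is then an eigenvector of the self-adjoint operator $\pi_{\mathcal U}(T_c)$. These vectors span a dense subspace and no two are orthogonal, so $\pi_{\mathcal U}(T_c)$ is scalar. Elements of $\mathcal E$ also act as scalars. Hence $\pi_{\mathcal U}=\omega_{\mathcal U}(\cdot)I$.

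Now suppose $\mathcal U$ is thin. Fix $w\in\Omega_{\nu(\mathcal U)}$, $0<t<1$ and a large $R$. There is a finite partition of $X$ such that, within each class, $\Delta\le R$ implies $\Delta\le t$. To construct it, cut the $\log\nu$-axis into intervals of length $t/2$. Over each interval, cut $\mathbb B$ into the cells of a net whose mesh is a small multiple of $t/\sqrt\nu$. Each resulting box is within $\Delta$-distance $R$ of boundedly many others, so finitely many colours suffice to give such neighbours different colours.

Choose a thin set $W'\in\mathcal U\cdot w$ inside one class, and put
$$h(x)=\big(1-\Delta(x,W')/t\big)_+ .\tag{10}$$
This function is slow and has thin support, so $T_h\in\mathfrak A$ by Proposition 7. It equals $1$ on $W'$, and it is $(2/t)$-Lipschitz for $\beta_\nu$ on each level.

Suppose $y$ lies on the level of a point $y_0\in W'$, with $h(y)>0$ and $\beta_\nu(y,y_0)\le R-2$. Pick $x'\in W'$ with $\Delta(y,x')<t$. Then $\Delta(x',y_0)\le R$, so $\Delta(x',y_0)\le t$, and hence $\beta_\nu(y,y_0)\le3t$.

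Thus $h_{\mathcal U}$ is $(2/t)$-Lipschitz, takes values in $[0,1]$, equals $1$ at $w$, and vanishes at distances between $3t$ and $R-2$ from $w$. Let $R\to\infty$ and apply Arzelà–Ascoli. We obtain a continuous $g_t\ge0$, supported within distance $3t$ of $w$, with $g_t(w)=1$ and $T_{g_t}\in\pi_{\mathcal U}(\mathfrak A)''$. As $t\to0$,
$$\Big(\int g_t\,d\sigma\Big)^{-1}T_{g_t}\to p_w\quad\text{in norm}.\tag{11}$$
So $\pi_{\mathcal U}(\mathfrak A)''$ contains every $p_w$. Only scalars commute with all the $p_w$, so $\pi_{\mathcal U}$ is irreducible. ∎

**Proof of A(2).** By Lemma 5, close ultrafilters define the same state. So if $\mathcal V$ is close to $\mathcal U\cdot w$, the irreducible representations $\pi_{\mathcal U}$ and $\pi_{\mathcal V}$ share a vector state and are equivalent.

Conversely, let $\pi_{\mathcal U}=Y\pi_{\mathcal V}Y^*$ with $Y$ unitary. Then $\mathcal U$ and $\mathcal V$ agree on $\mathcal E$. Suppose $\mathcal V$ is close to no $\mathcal U\cdot w$. For each $w$, there is then $G\in\mathcal V$ with $\min(1,\lim_{\mathcal U}\Delta(x\cdot w,G))>0$. This quantity is continuous in $w$ and increases as $G$ shrinks. Hence for every compact $K\subset\Omega_{\nu(\mathcal U)}$, there are $G\in\mathcal V$ and arbitrarily small $t>0$ for which it exceeds $t$ on $K$.

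Apply construction (10) to $\mathcal V$ and the point $0$, with $W'\subset G$. Then $h_{\mathcal U}=0$ on $K$. As $R\to\infty$ along a subsequence, $h_{\mathcal V}\to g_t$ and $h_{\mathcal U}\to g_t'$ weak\*, and $T_{g_t'}=YT_{g_t}Y^*$. Normalize as in (11), and let $K$ increase and $t\to0$. We get bounded functions $g^{(i)}\ge0$, whose supports leave every compact set, with $T_{g^{(i)}}\to Yp_0Y^*$ in norm.

For $g\ge0$, the integral of $g$ over the ball of radius $1$ about $u$ is at most $C\langle T_g\kappa_u,\kappa_u\rangle\le C\|T_g\|$. Combine this with the inequality $|V\xi|\le C\xi^*$ of Lemma 3, which holds on $F_\infty$ by the same proof. By Fubini's theorem,
$$\langle T_g\xi,\xi\rangle\le C\|T_g\|\int_{\operatorname{dist}(u,\operatorname{supp}g)\le1}|\langle\xi,\kappa_u\rangle|^2d\sigma(u).$$
Therefore $T_{g^{(i)}}\to0$ weakly, a contradiction.

Together with A(1), this shows that all states in $M$ are pure and that the parts are exactly their unitary equivalence classes in $M$. ∎

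## 6. Ideals, completeness and spectra

Let $M_0$ be the closed set of characters in $M$. If $K\subset M\setminus M_0$ is compact, then $\{x:\omega_x\in K\}$ is thin. Otherwise this set would belong to a non-thin ultrafilter, whose limit would lie in $K\cap M_0$. So, by Lemma 5, Proposition 7 applies to every $h\in C_c(M\setminus M_0)$.

**Proposition 8.** If $A$ lies in a closed ideal $J$ of $\mathfrak A$, then $T_{\widetilde A}\in J$. Moreover, $T_f\in\mathfrak A$ for all $f\in C(M)$.

*Proof.* The function
$$\|(A_\rho-\widetilde A(\rho,z))k_z\|^2=\big(\widetilde{A^*A}-|\widetilde A|^2\big)(\rho,z)$$
belongs to $C(M)$ and vanishes on $M_0$. Given $\varepsilon$, take $\delta$ from Lemma 2 with $g=\widetilde A$. Choose $h\in C_c(M\setminus M_0)$ with $0\le h\le1$, equal to $1$ where this function is at least $\delta^2$. Then
$$\|T_{\widetilde A}-T_{h\widetilde A}-A(1-T_h)\|\le\varepsilon .$$
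By Proposition 7, both subtracted terms lie in $J$. Hence $T_{\widetilde A}\in J$.

The map $A\mapsto\widetilde A|_{M_0}$ is a unital \*-homomorphism whose range separates points, so it is onto $C(M_0)$. Thus every $f\in C(M)$ is $\widetilde A+f_0$ with $A\in\mathfrak A$ and $f_0\in C_0(M\setminus M_0)$. The second claim follows. ∎

Each $f\in C(M)$ is uniformly continuous for $\beta_\nu$, uniformly over the levels. Hence $f_{\mathcal U}$ is the continuous function $w\mapsto f(\omega_{\mathcal U\cdot w})$. For $f\ge0$ this gives
$$\omega(T_f)>0\iff\pi_\omega(T_f)\ne0\iff f\not\equiv0\text{ on the part of }\omega.\tag{12}$$

**Proof of A(3).** A state vanishes on an ideal exactly when its GNS representation does. So $Z(J)$ is closed and saturated. The Berezin transform is injective on $B(F_\nu)$ for $\nu\le\infty$. So for saturated $Z$, (1) gives $I(Z)=\bigcap_{\omega\in Z}\ker\pi_\omega$, which is a closed ideal.

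Let $Z$ be closed and saturated, and let $\omega\notin Z$. Choose $f\ge0$ in $C(M)$ with $f|_Z=0$ and $f(\omega)>0$. By (12), $T_f\in I(Z)$ and $\omega(T_f)>0$. Hence $Z(I(Z))=Z$.

Clearly $J\subset I(Z(J))$. Conversely, let $T\in I(Z(J))$ and $\varepsilon>0$. Then $\widetilde{T^*T}$ vanishes on $Z(J)$. By Lemma 2 with $g=0$, there is $h\in C_c(M\setminus Z(J))$ with $0\le h\le1$ and $\|T-TT_h\|\le\varepsilon$.

Every state in $\operatorname{supp}h$ is nonzero on some positive element of $J$. By compactness, there is a positive $A\in J$ with $h\le\widetilde A$. By Proposition 8, $T_h\in\mathfrak A$ and $0\le T_h\le T_{\widetilde A}\in J$. Closed ideals are hereditary, so $T_h\in J$. Letting $\varepsilon\to0$ gives $T\in J$. ∎

**Proof of A(4).** We adapt Dixmier's Baire category argument for prime ideals. Let $Z=Z(\ker\pi)$. By A(3), $Z$ is nonempty and compact, and $\ker\pi=\bigcap_{\omega\in Z}\ker\pi_\omega$. For $S\notin\ker\pi$, the set
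$$O_S=\{\omega\in Z:\pi_\omega(S)\ne0\}=\bigcup_{B\in\mathfrak A}\{\omega\in Z:\omega(B^*S^*SB)>0\}$$
is saturated and open in $Z$.

It is also dense. Let $O\subset Z$ be nonempty and relatively open. Choose $f\ge0$ in $C(M)$ that vanishes on $Z\setminus O$ but not identically on $O$. By (12), $\pi(T_f)\ne0$. Since $\pi$ is irreducible, $\pi(T_fBS)\ne0$ for some $B\in\mathfrak A$. Hence some $\omega\in Z$ has $\pi_\omega(T_f)\ne0$ and $\pi_\omega(S)\ne0$. The part of $\omega$ lies in $O_S$, and by (12) it meets $O$.

Now take $S=(T^*T-t)_+$, where $T$ runs through a countable dense subset of $\mathfrak A_0$ and $t$ through the rationals in $[0,\|\pi(T)\|^2)$. By Baire's theorem, some $\omega\in Z$ lies in all these $O_S$. Then $\|\pi_\omega(T)\|\ge\|\pi(T)\|$ on $\mathfrak A_0$. The reverse inequality holds because $\ker\pi\subset\ker\pi_\omega$.

If $\pi(T)$ is compact and nonzero, choose $\omega\in Z$ with $\pi_\omega(T)\ne0$. Then $\pi_\omega$ induces an irreducible representation of $\pi(\mathfrak A)$ that does not annihilate the compact operators. Such a representation is equivalent to the identity representation [4, §4.1]. ∎

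**Proof of A(5).** The inclusion $\supset$ is clear. Suppose a matrix $T$ is not invertible modulo $J$. Then $\pi(T)$ is not invertible for some irreducible $\pi$ with $J\subset\ker\pi$. Apply A(4) to the unital C\*-algebra $\mathfrak A_0$ generated by the entries of $T$. We obtain $\omega\in Z(J)$ such that $\pi$ and $\pi_\omega$ have the same kernel on $\mathfrak A_0$. So $\pi_\omega(T)$ is not invertible.

Finally, by (F1), $\omega_{\mathcal U}$ annihilates the compact operators in $\mathfrak A$ exactly when $\mathcal U$ contains no compact subset of $X$. This gives the Fredholm criterion. ∎

## 7. Proof of Theorem B

**(1)** Let $c_1,\dots,c_p\in BUC$. The Berezin transform of $T_{c_1}\cdots T_{c_p}$ is in $BUC$ on each level. By (2), it tends uniformly to $c_1\cdots c_p$ as $|\rho|\to\infty$. Since $c_0\subset\mathcal E$, we get $C(M)\subset\mathcal E\otimes BUC$, and hence a continuous surjection $M(\mathcal E)\times M(BUC)\to M$. We show that it is injective.

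The image of $(\chi,\eta)$ determines $\chi$. If $\chi\notin\mathbb Z_+^m$, the image is the stated character, which determines $\eta$. Now let $\mathcal U,\mathcal V$ live on one level, with $\omega_{\mathcal U}=\omega_{\mathcal V}$. By A(2), $\mathcal V$ is close to some $\mathcal U\cdot w$. Then $\kappa_w$ and $\kappa_0$ define the same state in the irreducible representation $\pi_{\mathcal U}$, so $w=0$. Thus $\mathcal U$ and $\mathcal V$ are close, and they define the same point of $M(BUC)$.

**(2)** In the case $BUC$, the proofs used only that $\mathcal E$ is a unital C\*-algebra of sequences containing $c_0$. The description of the compact operators then follows from (F2). So it suffices to show that the $T_c$, $c\in BUC$, generate all convergent scalar sequences in $|\rho|$.

Let $\Psi(z,w)=(1-\beta(z,w))_+$, and let $\Phi(\Psi)$ be the family $\iint\Psi(z,w)\,p_zp_w\,d\sigma_\nu\,d\sigma_\nu$. Fix $0<\varepsilon<1<R$. Take a maximal $\varepsilon$-separated set $\{z_q\}$ and a uniformly Lipschitz partition of unity $\{\theta_q\}$ subordinate to the balls $B(z_q,2\varepsilon)$. Colour the $z_q$ with finitely many colours so that points of one colour are more than $R+3$ apart.

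Let $c_i$ and $c_i'$ be the sums of the $\theta_q$ and of the $\Psi(z_q,\cdot)$, respectively, over colour $i$. They belong to $BUC$. The function $\sum_ic_i(z)c_i'(w)$ takes values in $[0,1]$ and is within $2\varepsilon$ of $\Psi$ when $\beta(z,w)\le R$. By Lemma 1,
$$\Big\|\Phi(\Psi)-\sum_iT_{c_i}T_{c_i'}\Big\|\le C\varepsilon+CR^{-2/(d+1)}.$$
Hence $\Phi(\Psi)\in\mathcal T_\lambda(1,BUC)$.

The symbol $\Psi(z,\cdot)$ is radial about $z$, so $p_zT_{\Psi(z,\cdot)}=\gamma(\nu)p_z$, where
$$\gamma(\nu)=\int\Psi(0,w)\,(1-|w|^2)^\nu d\sigma_\nu(w).$$
Integrating in $z$ shows that $\Phi(\Psi)$ is the scalar sequence $\gamma$. Passing from $\nu$ to $\nu+1$ multiplies the probability measure $(1-|w|^2)^\nu d\sigma_\nu$ by a strictly decreasing function of $|w|$. Also $\Psi(0,w)$ is nonincreasing in $|w|$ and not constant. By Chebyshev's integral inequality, $\gamma$ is strictly increasing. Since $\gamma(\nu)\to1$, Stone–Weierstrass shows that $\gamma$ and $1$ generate all convergent sequences.

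**(3)** Work on one level $\rho$. By (F2), $1_{\{\rho\}}\mathfrak A$ is the full Toeplitz algebra on $H_\nu$. Put $z_j=(\tanh jL,0,\dots,0)$ for $j\in\mathbb Z$, and define $Y:\ell^2(\mathbb Z)\to H_\nu$ by $Ye_j=k_{z_j}$. For large $L$, the Gram matrix $G=Y^*Y=(\cosh^{-\nu}((i-j)L))_{i,j}$ is bounded and invertible.

For $b\in\ell^\infty(\mathbb Z)$, the operator $YbY^*=\sum_jb_jp_{z_j}$ lies in $\mathfrak A$. Indeed, by Lemma 3 it is the norm limit, as $t\to0$, of the Toeplitz operators with symbols $\sum_jb_j1_{B(z_j,t)}/\sigma_\nu(B(z_j,t))$. By polar decomposition, $\mathfrak A$ contains a copy of the C\*-algebra generated by all $G^{1/2}bG^{1/2}$.

This algebra contains $G$, hence $G^{-1/2}$, hence every $b$. Conjugating $G$ by $(e^{ij\theta})_j$ and taking a Fourier coefficient in $\theta$ shows that it contains the bilateral shift. So it contains $\ell^\infty(\mathbb Z)\rtimes\mathbb Z$, and in particular an irrational rotation algebra. Subalgebras of type I algebras are of type I, so $\mathfrak A$ is not of type I.

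It also contains $C(\mathrm b\mathbb Z)\rtimes\mathbb Z$, where $\mathrm b\mathbb Z$ is the Bohr compactification. Translation by the dense subgroup $\mathbb Z$ is ergodic for Haar measure, so this subalgebra acts irreducibly on the nonseparable space $L^2(\mathrm b\mathbb Z)$. An irreducible representation of a C\*-subalgebra extends to an irreducible representation of the whole algebra on a possibly larger Hilbert space [4, 2.10.2]. ∎
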